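# The Cofinality of the Least Baire Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak m$ be the least Baire number of a c.c.c. partial order, that is, the first cardinal at which Martin's Axiom fails. Kunen showed that $\mathfrak m$ can be singular of cofinality $\omega_1$, which raised the question of higher cofinalities. We prove in ZFC that if $\omega_1<cof(\mathfrak m)<\mathfrak m$, then $pp(\chi)\ge\mathfrak m$ for unboundedly many $\chi<\mathfrak m$ of cofinality $\omega_1$. Hence a singular $\mathfrak m$ of higher cofinality requires large cardinals. Under Shelah's Weak Hypothesis, and in every c.c.c. extension of a model of GCH, $\mathfrak m$ is regular or has cofinality $\omega_1$.

---

A partial order has Baire number $\nu$ if $\nu$ is the smallest size of a family of dense subsets that no single filter meets. We write $\mathfrak m$ for the least Baire number of a c.c.c. partial order, so $MA_\nu$ holds exactly when $\nu<\mathfrak m$.

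A subset of a partial order is centered if each of its finite subsets has a lower bound, and $\sigma$-centered if it is a countable union of centered sets. A partial order has precaliber $\omega_1$ if every $\omega_1$-sequence in it has an uncountable centered subsequence. The least Baire number of such an order is denoted by $\mathfrak m_{pc}$. By Bell's theorem [Be], the least Baire number of a $\sigma$-centered order is $\mathfrak p$. The following is known (see [F] for 1–3).

**Facts.**

1. $\omega_1\le\mathfrak m\le\mathfrak m_{pc}\le\mathfrak p\le\mathfrak b\le2^\omega$, and $\mathfrak p$ is regular. So a singular $\theta\le\mathfrak m_{pc}$ is smaller than $\mathfrak p$.
2. In a c.c.c. partial order, every subset of size $<\mathfrak m$ is $\sigma$-centered.
3. (Fremlin and Miller) $cof(\mathfrak m)>\omega$.
4. Assume GCH. If $\theta$ is regular and uncountable [ST], or singular of cofinality $\omega_1$ [K], then $\mathfrak m=\theta$ in some c.c.c. extension.

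The possible values of Baire numbers have been studied for many particular orders. Miller [M] showed that the Baire number of $Fn(\omega,2)$ has uncountable cofinality, while that of $Fn(\omega_1,2)$ need not. Landver [L1] separated finitely many Baire numbers of the spaces $(2^\theta)_\kappa$. For $\mathfrak m$ itself, Facts 3 and 4 leave one case: is $\omega_1<cof(\mathfrak m)<\mathfrak m$ consistent? This problem remained after Kunen's work and is stated in [L2]. We show that the answer is negative unless cardinal arithmetic is very far from GCH.

Say that a singular cardinal $\theta$ has the *covering property* if some $\lambda<\theta$ satisfies:

$(*)$ Every set $J$ of size $<\theta$ has a family of fewer than $\theta$ subsets, each of size $\le\lambda$, such that every subset of $J$ of size $\omega_1$ is covered by countably many members of the family.

In the notation of [S], this says that $cov(\nu,\lambda^+,\omega_2,\omega_1)<\theta$ for all $\nu<\theta$.

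**Theorem 1.** *If $\omega_1<cof(\mathfrak m)<\mathfrak m$, then $\mathfrak m$ does not have the covering property. Consequently, there are arbitrarily large singular $\chi<\mathfrak m$ with $cof(\chi)=\omega_1$ and $pp(\chi)\ge\mathfrak m$.*

Here $pp$ is the pseudopower of [S]. Shelah's Weak Hypothesis says that, for every $\theta$, only countably many singular $\chi<\theta$ satisfy $pp(\chi)\ge\theta$.

**Corollary.**

1. *If Shelah's Weak Hypothesis holds, or if $0^\#$ does not exist, then $\mathfrak m$ is regular or has cofinality $\omega_1$.*
2. *Assume GCH. A cardinal is the value of $\mathfrak m$ in some c.c.c. extension if and only if it is regular and uncountable, or singular of cofinality $\omega_1$.*
3. *(ZFC) If $\delta<\aleph_\delta$ is a singular cardinal of cofinality $>\omega_1$, then $\mathfrak m\ne\aleph_\delta$. For example, $\mathfrak m\neq\aleph_{\aleph_{\omega_2}}$.*

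Theorem 1 comes from a compactness theorem.

**Theorem 2.** *Let $\theta\le\mathfrak m_{pc}$ be a singular cardinal of cofinality $>\omega_1$ with the covering property. If $P$ is a partial order of size $\le\theta$ all of whose subsets of size $<\theta$ are $\sigma$-centered, then $P$ is $\sigma$-centered.*

We first translate $\sigma$-centeredness into the problem of finding a function that runs through $\theta$ given slaloms. The main step, Lemmas 2 and 3, replaces $\theta$ requirements of size $\lambda$ by a single problem of size $\lambda$, to which Martin's Axiom applies.

Several ingredients are borrowed. Slaloms go back to Bartoszyński [Ba], and the view of Martin's Axiom as a statement about $\sigma$-centeredness to Todorčević and Veličković [TV]. The order in Lemma 1 is a version of the usual one for splitting a gap, as in [K]. Lemma 2 controls a function of three variables by functions of two, as is done for universal functions in [LMSW]. The counting of types in Lemma 7 is the Hewitt–Marczewski–Pondiczery argument.

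Until the proof of Theorem 2 is complete, fix $\theta$ as in that theorem, let $\mu=cof(\theta)$, and fix $\lambda$ satisfying $(*)$ with $\mu\le\lambda<\theta$. A set is *small* if its size is less than $\theta$. A union of fewer than $\mu$ small sets is small.

**Definition 1.** A family $\mathfrak E$ of subsets of $J$, each of size $\le\lambda$, *captures* $J$ if for every sequence $\langle a_\xi:\xi<\omega_1\rangle$ of finite subsets of $J$, some member of $\mathfrak E$ includes $a_\xi$ for uncountably many $\xi$.

Closing the family in $(*)$ under finite unions, we see that every small set is captured by a small family. If $|J|\le\theta$, write $J$ as an increasing union of small sets $J_k$ ($k<\mu$), and let $\mathfrak E_k$ be a small family capturing $J_k$. We call $\bigcup_{k<\mu}\mathfrak E_k$ a *net* for $J$. A net has size $\le\theta$, and it captures $J$ because $\mu>\omega_1$.

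**Definition 2.** A *frame* is a sequence $R=\langle R_n:n<\omega\rangle$ of nonempty finite sets. A *slalom* in $R$ is a function $S$ on $\omega$ with $S(n)\subseteq R_n$. Unions and intersections of slaloms are taken coordinatewise, and the empty intersection is $R$.

"Almost all" means all but finitely many. We write $S\subseteq^*T$ if $S(n)\subseteq T(n)$ for almost all $n$. We call $S$ *proper* if $S(n)\ne\emptyset$ for almost all $n$.

A function $c\in\prod_nR_n$ *solves* a family $\mathcal S$ of slaloms if, for each $S\in\mathcal S$, $c(n)\in S(n)$ for almost all $n$. The family is *locally solvable* if every $\omega_1$-sequence of finite subfamilies has an uncountable subsequence whose union is solvable.

A slalom $D$ is a *bound* of $\mathcal A$ if $D\subseteq^*A$ for all $A\in\mathcal A$. It *links* $\mathcal A$ to $\mathcal Y$ if, in addition, $D\cap Y$ is proper for all $Y\in\mathcal Y$.

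Linking is a special case of solving. In the frame $\langle\wp(R_n):n<\omega\rangle$, put
$$A^\downarrow(n)=\{d:d\subseteq A(n)\},\qquad Y^\circ(n)=\{d:d\cap Y(n)\ne\emptyset\}.$$
Then $D$ links $\mathcal A$ to $\mathcal Y$ if and only if $D$ solves $\mathcal A^\downarrow\cup\mathcal Y^\circ$. Lemmas 1–6 hold in every frame.

**Lemma 1.** *A small locally solvable family is solvable.*

*Proof.* Let $\mathcal S$ be the family. A condition is a pair $(s,a)$, where $s\in\prod_{n<|s|}R_n$ is a finite sequence, $a\subseteq\mathcal S$ is finite, and $(\bigcap a)(n)\ne\emptyset$ for all $n\ge|s|$. Put $(s',a')\le(s,a)$ if $s'\supseteq s$, $a'\supseteq a$, and $s'(n)\in(\bigcap a)(n)$ for $|s|\le n<|s'|$.

Finite subfamilies of $\mathcal S$ are solvable. So we can add any $S\in\mathcal S$ to $a$ after making $s$ long enough. A filter meeting the corresponding dense sets gives a solution. It remains to check precaliber $\omega_1$.

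Given $\omega_1$ conditions, pass to uncountably many of the form $(s,a_\xi)$ such that a single $c$ solves $\bigcup_\xi a_\xi$. Thin out again so that, for a fixed $m$, we have $c(n)\in(\bigcap a_\xi)(n)$ for all $n\ge m$, and $(\bigcap a_\xi)\restriction m$ does not depend on $\xi$. Then $s$, together with the union of finitely many $a_\xi$, is a condition below each of the corresponding $(s,a_\xi)$. $\square$

**Lemma 2.** *Let $\mathcal S$ be locally solvable and of size $\le\theta$. Let $\mathfrak E$ be a family of at most $\theta$ subsets of $\mathcal S$, each of size $\le\lambda$. Then there are slaloms $V_E$ ($E\in\mathfrak E$) and a family $\mathcal W$ of at most $\lambda$ slaloms such that:*

- *$\mathcal S\cup\mathcal W\cup\{V_E:E\in\mathfrak E\}$ is locally solvable;*
- *whenever $S\in E\in\mathfrak E$, some $W\in\mathcal W$ satisfies $V_E\cap W\subseteq^*S$.*

*Proof.* We may assume that each $E$ is nonempty, and list it as $\{S^E_\alpha:\alpha<\lambda\}$. Partition $\mathfrak E$ into small sets $\mathfrak E_j$ ($j<\mu$). Write $\mathcal S$ as an increasing union of small sets $\mathcal S_l$ ($l<\mu$) with $\bigcup\mathfrak E_l\subseteq\mathcal S_l$. By Lemma 1, choose $c_l$ solving $\mathcal S_l$.

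Fix $j$ and let $L=\mu\setminus j$. A condition is a triple $(t,u,v)$ of finite partial functions into $\omega$, on $\mathfrak E_j\times\lambda$, $\lambda\times L$ and $\mathfrak E_j\times L$ respectively, satisfying:

(1) If $t(E,\alpha)$, $u(\alpha,l)$ and $v(E,l')$ are all defined and $\le n$, and $c_l(n)=c_{l'}(n)$, then $c_l(n)\in S^E_\alpha(n)$.

Conditions are ordered by extension.

A *box* is a triple of finite sets $e\subseteq\mathfrak E_j$, $b\subseteq\lambda$, $K\subseteq L$. A condition *fills* the box if its three domains are $e\times b$, $b\times K$ and $e\times K$. For every box there is an $m$ such that

(2) $c_l(n)\in S^E_\alpha(n)$ whenever $n\ge m$ and $E,\alpha,l$ belong to the box.

If a box contains all the indices used in a condition, then giving the value $m$ to every missing pair preserves (1). So every condition has an extension filling any sufficiently large box.

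To prove precaliber $\omega_1$, let $q_\xi$ fill the box $(e_\xi,b_\xi,K_\xi)$ for $\xi<\omega_1$. After thinning out and renumbering we may assume:

- a single $m$ works in (2) for all the boxes;
- the $e_\xi$, the $b_\xi$ and the $K_\xi$ form three $\Delta$-systems;
- there are bijections $\pi_\xi$ from box $\xi$ to box $0$ that fix the roots, preserve the values of $t,u,v$, and preserve $c_l(n)$ and $S^E_\alpha(n)$ for $n<m$.

The $q_\xi$ agree on common pairs, and the $\pi_\xi$ have a common extension $\pi$. It suffices to show that the union of the $q_\xi$ satisfies (1). Consider an instance of (1) in which $t(E,\alpha)$, $u(\alpha,l)$ and $v(E,l')$ come from boxes $\xi$, $\eta$ and $\zeta$.

If $n<m$, then $\pi$ carries this instance to an instance in $q_0$, where it holds.

Suppose $n\ge m$. If $E$ is in the root, then $E,\alpha,l$ all belong to box $\eta$, and (2) applies. Otherwise $\xi=\zeta$, so $E,\alpha,l'$ all belong to box $\xi$. Then (2) gives $c_l(n)=c_{l'}(n)\in S^E_\alpha(n)$. This proves precaliber $\omega_1$.

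Meeting fewer than $\theta$ dense sets, we obtain total functions $t,u,v$ satisfying (1). Put
$$W^j_\alpha(n)=\{c_l(n):l\in L,\ u(\alpha,l)\le n\},\qquad V_E(n)=\{c_l(n):l\in L,\ v(E,l)\le n\}.$$
Every $c_l$ with $l\ge j$ solves these slaloms. By (1), $V_E(n)\cap W^j_\alpha(n)\subseteq S^E_\alpha(n)$ for $n\ge t(E,\alpha)$.

Do this for each $j$, and let $\mathcal W=\{W^j_\alpha:j<\mu,\ \alpha<\lambda\}$. Since $\mu>\omega_1$, any $\omega_1$ members of $\mathcal S\cup\mathcal W\cup\{V_E:E\in\mathfrak E\}$ are solved by a single $c_l$. $\square$

**Definition 3.** Let $\mathfrak E$ be a family of subsets of $\mathcal S$. A *choice of bounds* is a system $D=\langle D_E:E\in\mathfrak E\rangle$ in which $D_E$ is a bound of $E$. A *term* is a finite subset $\tau$ of the disjoint union of $\mathcal S$ and $\mathfrak E$. Its value is the slalom
$$\tau[D]=\bigcap\{S:S\in\tau\cap\mathcal S\}\ \cap\ \bigcap\{D_E:E\in\tau\cap\mathfrak E\}.$$
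For a set $X$ of terms, $X[D]=\{\tau[D]:\tau\in X\}$.

**Lemma 3.** *Let $\mathcal S$ and $\mathfrak E$ be as in Lemma 2, and let $D$ be a choice of bounds. Let $\mathfrak G$ be a family of at most $\theta$ pairs $(X,Y)$, where $X$ and $Y$ are sets of at most $\lambda$ terms. Assume that for each such pair, each member of $Y[D]$ has a proper intersection with any finitely many members of $X[D]$. Then there is a choice of bounds $D'$ such that $X[D']$ is linked to $Y[D']$ for every $(X,Y)\in\mathfrak G$.*

*Proof.* Take $V_E$ and $\mathcal W$ from Lemma 2. Define $\tau[V]$ like $\tau[D]$, with $V_E$ in place of $D_E$. For $z\in R_n$ put
$$\tau(n,z)=\tau[D](n)\cup\big(\{z\}\cap\tau[V](n)\big).$$
If $r$ solves $\mathcal W$, then
$$D^r_E(n)=D_E(n)\cup\big(\{r(n)\}\cap V_E(n)\big)$$
defines a choice of bounds, by Lemma 2. Moreover $\tau(n,r(n))\subseteq\tau[D^r](n)$ for every term $\tau$. We shall find an $r$ for which $D'=D^r$ works.

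Partition $\mathfrak G$ into small sets $\mathfrak G_k$ ($k<\mu$). By Lemmas 1 and 2, choose $c_l$ solving $\mathcal W$ together with all $\tau[V]$ for $\tau$ occurring in $\bigcup_{k\le l}\mathfrak G_k$.

Discard the pairs with $Y=\emptyset$, and add the empty term to each $X$. For $G=(X,Y)$, list $X=\{\sigma^G_\alpha:\alpha<\lambda\}$ and $Y=\{\tau^G_\alpha:\alpha<\lambda\}$. Call $a\subseteq\lambda$ *$(G,n,z)$-good* if
$$\tau^G_\alpha(n,z)\cap\bigcap_{\beta\in a}\sigma^G_\beta(n,z)\ne\emptyset\quad\text{for every }\alpha\in a.$$
We use three properties of goodness.

(i) For fixed $G$ and finite $a$, for almost all $n$, the set $a$ is $(G,n,z)$-good for every $z\in R_n$. This is the hypothesis of the lemma.

(ii) If $z\in\sigma^G_\alpha[V](n)\cap\tau^G_\alpha[V](n)$ for every $\alpha\in a$, then $a$ is $(G,n,z)$-good.

(iii) Goodness depends only on the set of pairs $(\sigma^G_\alpha(n,z),\tau^G_\alpha(n,z))$, $\alpha\in a$, and it persists when that set shrinks. There are finitely many possible pairs, so $a$ is good if all its finite subsets are.

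Fix $k$ and let $L=\mu\setminus k$. A condition is a pair $(s,u)$ of finite partial functions into $\omega$, on $\mathfrak G_k\times\lambda$ and $\lambda\times L$, satisfying:

(3) For all $G$, $n$ and $z\in R_n$, the following set is $(G,n,z)$-good:
$$a(G,n,z)=\{\alpha: s(G,\alpha)\le n\ \land\ \exists l\,(u(\alpha,l)\le n\land c_l(n)=z)\}.$$

Conditions are ordered by extension. A box now consists of finite sets $e\subseteq\mathfrak G_k$, $b\subseteq\lambda$, $K\subseteq L$, and a condition fills it if its domains are $e\times b$ and $b\times K$. By (i) and the choice of the $c_l$, for every box there is an $m$ such that, for $n\ge m$ and $G\in e$:

(4) $b$ is $(G,n,z)$-good for all $z\in R_n$.

(5) $c_l(n)\in\sigma^G_\alpha[V](n)\cap\tau^G_\alpha[V](n)$ for all $\alpha\in b$ and $l\in K$.

By (4), a condition can be extended to fill any box containing its indices, by giving the value $m$ to the missing pairs.

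For precaliber $\omega_1$, let $q_\xi$ fill $(e_\xi,b_\xi,K_\xi)$ for $\xi<\omega_1$, and thin out as in Lemma 2. This time a single $m$ works in (4) and (5). The bijections preserve $s$ and $u$, and for $n<m$ they preserve $c_l(n)$, $\sigma^G_\alpha(n,z)$ and $\tau^G_\alpha(n,z)$, for every $z$. We show that the union of the $q_\xi$ satisfies (3). Let $a=a(G,n,z)$ be computed in this union.

*Case 1: $n<m$.* The common extension $\pi$ of the bijections maps $a$ into the set $a(\pi G,n,z)$ of $q_0$, and it preserves the pairs in (iii). So $a$ is good.

*Case 2: $n\ge m$ and $G$ is not in the root.* Then $G$ belongs to at most one box $\xi$, and $a\subseteq b_\xi$. So $a$ is good by (4).

*Case 3: $n\ge m$ and $G$ is in the root.* Let $\alpha\in a$, as witnessed by $l$. Some box contains both $\alpha$ and $l$, and it also contains $G$. By (5), $z=c_l(n)\in\sigma^G_\alpha[V](n)\cap\tau^G_\alpha[V](n)$. So $a$ is good by (ii).

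By (iii), any finitely many $q_\xi$ therefore have a condition as their union. This proves precaliber $\omega_1$.

Meeting fewer than $\theta$ dense sets gives total functions $s,u$, and these satisfy (3) by (iii). Put
$$U^k_\alpha(n)=\{c_l(n):l\in L,\ u(\alpha,l)\le n\}.$$
Every $c_l$ with $l\ge k$ solves $U^k_\alpha$.

Do this for each $k$. The family $\mathcal W\cup\{U^k_\alpha:k<\mu,\ \alpha<\lambda\}$ has size $\le\lambda$, and any $\omega_1$ of its members are solved by a single $c_l$. By Lemma 1 it has a solution $r$.

Let $G=(X,Y)\in\mathfrak G_k$. The set
$$a_n=a(G,n,r(n))=\{\alpha:s(G,\alpha)\le n\land r(n)\in U^k_\alpha(n)\}$$
is $(G,n,r(n))$-good, and each $\alpha<\lambda$ belongs to $a_n$ for almost all $n$. Hence the slalom $n\mapsto\bigcap_{\beta\in a_n}\sigma^G_\beta(n,r(n))$ links $X[D^r]$ to $Y[D^r]$. $\square$

**Lemma 4.** *Let $\mathcal S\cup\mathcal A$ be locally solvable, with $|\mathcal S|\le\theta$ and $|\mathcal A|\le\lambda$. Let $\mathfrak E$ be a net for $\mathcal S$, and let $D$ be a choice of bounds such that every finite subfamily of $\mathcal A\cup\{D_E:E\in\mathfrak E\}$ has a proper intersection. Then $\mathcal S\cup\mathcal A$ is solvable.*

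*Proof.* Let $\mathfrak F$ be a net for the set $\mathfrak E$. Apply Lemma 3 to $\mathcal S\cup\mathcal A$ with one pair $(X,Y)$ for each $F\in\mathfrak F$. Here $X$ consists of the one-element terms from $\mathcal A$ and from $F$, and $Y$ consists of the empty term.

We get a choice of bounds $D'$ such that each $\mathcal A\cup\{D'_E:E\in F\}$ has a proper bound, and so is solvable. Since $\mathfrak F$ captures $\mathfrak E$, the family $\mathcal A\cup\{D'_E:E\in\mathfrak E\}$ is locally solvable.

Let $\mathcal S_j$ and $\mathfrak E_j$ ($j<\mu$) witness that $\mathfrak E$ is a net. By Lemma 1, choose $c_k$ solving
$$\mathcal A\cup\{D'_E:E\in\mathfrak E_j,\ j\le k\}.$$

Fix $j$, and let $\mathcal C_j$ consist of the slaloms $n\mapsto\{c_k(n)\}$ for $j\le k<\mu$. For $E\in\mathfrak E_j$, the slalom $D'_E$ links $E$ to $\mathcal C_j$. Since $\mathfrak E_j$ captures $\mathcal S_j$, the small family $\mathcal S_j^\downarrow\cup\mathcal C_j^\circ$ is locally solvable. By Lemma 1, $\mathcal S_j$ has a bound $B_j$ that is solved by every $c_k$ with $k\ge j$.

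Finally, $\mathcal A\cup\{B_j:j<\mu\}$ is small, and any $\omega_1$ of its members are solved by a single $c_k$. By Lemma 1 it has a solution, which solves $\mathcal S\cup\mathcal A$. $\square$

It remains to remove the assumption on finite intersections. In the following special case it can be arranged directly.

**Lemma 5.** *Let $|\mathcal A|\le\lambda$ and $|\mathcal Y|\le\theta$. If $\mathcal A$ is linked to every member of some family capturing $\mathcal Y$, then $\mathcal A$ is linked to $\mathcal Y$.*

*Proof.* The family $\mathcal A^\downarrow\cup\mathcal Y^\circ$ is locally solvable. Let $\mathfrak E$ be a net for $\mathcal Y^\circ$. For $E\in\mathfrak E$, use Lemma 1 to choose a solution $C_E$ of $\mathcal A^\downarrow\cup E$, and put
$$D_E(n)=\{d\subseteq R_n:d\supseteq C_E(n)\}.$$
Each $Y^\circ(n)$ is closed upwards, so $D_E$ is a bound of $E$. For any $E_1,\dots,E_i\in\mathfrak E$, the union $C_{E_1}\cup\dots\cup C_{E_i}$ solves $\mathcal A^\downarrow\cup\{D_{E_1},\dots,D_{E_i}\}$. Now apply Lemma 4. $\square$

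**Lemma 6.** *Every locally solvable family of size $\le\theta$ is solvable.*

*Proof.* Let $\mathcal S$ be the family and $\mathfrak E$ a net for it. Let $T_i$ be the set of terms having at most $i$ members from $\mathfrak E$. By induction on $i<\omega$ we construct choices of bounds $D^i$ such that $\tau[D^i]$ is proper for all $\tau\in T_i$. For $i=0$ any choice works.

Given $D^i$, let $\mathfrak F$ be a net for $T_i$. Apply Lemma 3 to $D^i$ and the pairs $(X_E,F)$, for $E\in\mathfrak E$ and $F\in\mathfrak F$, where $X_E=\{\{S\}:S\in E\}$. The hypothesis of that lemma holds because adding finitely many members of $\mathcal S$ to a term in $T_i$ leaves it in $T_i$.

We get a choice of bounds $D'$ such that every $E$ is linked to every $F[D']$. The sets $F[D']$ capture $T_i[D']$. So by Lemma 5, some $D''_E$ links $E$ to all of $T_i[D']$. Put $D^{i+1}_E=D'_E\cup D''_E$. For $\tau\in T_i$ and $E\in\mathfrak E$, the slalom $(\tau\cup\{E\})[D^{i+1}]$ includes the proper slalom $\tau[D']\cap D''_E$. This completes the induction.

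Now fix $E$. For $S\in E$ choose $g_S\in{}^\omega\omega$ such that $D^i_E(n)\subseteq S(n)$ whenever $n\ge g_S(i)$. Since $|E|\le\lambda<\mathfrak b$, some $g$ eventually dominates every $g_S$. Put
$$D_E(n)=\bigcup\{D^i_E(n):g(i)\le n\}.$$
Then $D_E$ is a bound of $E$, and $D^i_E\subseteq^*D_E$ for every $i$. Hence $\tau[D]$ is proper for every term $\tau$, and Lemma 4 applies with $\mathcal A=\emptyset$. $\square$

**Lemma 7.** *Let $P$ be as in Theorem 2. There are a frame $R$ and slaloms $S_p$ ($p\in P$), with every $S_p(n)$ nonempty, such that:*

- *$\{S_p:p\in P\}$ is locally solvable;*
- *if a finite $Z\subseteq P$ is not centered, then $\bigcap_{p\in Z}S_p(n)=\emptyset$ for some $n$.*

*Proof.* Write $P$ as an increasing union of small sets $P_k$ ($k<\mu$). For each $k$, choose a lower bound for each finite centered subset of $P_k$. These lower bounds form a small set, which is $\sigma$-centered. So there is a function $g_k$ from the finite centered subsets of $P_k$ into $\omega$ such that the union of each fiber of $g_k$ is centered.

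A condition consists of:

- a number $m<\omega$ and nonempty finite sets $R_n\subseteq\omega$, for $n<m$;
- finite sets $a\subseteq P$ and $K\subseteq\mu$;
- nonempty sets $S_p(n)\subseteq R_n$ and points $c_k(n)\in R_n$, for $p\in a$, $k\in K$ and $n<m$.

We require that every non-centered $Z\subseteq a$ have a *conflict*, meaning an $n<m$ with $\bigcap_{p\in Z}S_p(n)=\emptyset$. The condition *promises* the pair $(p,k)$ if $k\in K$ and $p\in a\cap P_k$. A stronger condition extends all the data, and satisfies $c_k(n)\in S_p(n)$ at each new $n$ for each pair promised by the weaker one.

We can create a conflict for a non-centered $Z$ as follows. Add a coordinate $n$, identify $R_n$ with $Z$, and put $S_p(n)=Z\setminus\{p\}$ for every $p$. These sets are nonempty because $|Z|\ge2$. All promises are kept if, for each $k$, we take as $c_k(n)$ some $p\in Z$ for which $(p,k)$ has not been promised.

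In particular we can add a new $p$ to $a$. Put $S_p(n)=R_n$ at the old coordinates, and create a conflict for each non-centered $Z\ni p$, using $c_k(n)=p$. It is also clear that $K$ and $m$ can be increased.

We claim that this order is $\sigma$-centered. Since $\theta<2^\omega$, we may assign distinct elements of ${}^\omega2$ to the members of $P$ and of $\mu$. Given a condition, choose $e<\omega$ such that the reals assigned to its indices have distinct restrictions to $e$. Call these restrictions *names*.

The *type* of the condition records $e$, $m$, the $R_n$ and the names. In terms of the names, it also records the $S_p(n)$, the $c_k(n)$, the promised pairs, and the values $g_k(Z)$ for centered $Z\subseteq a\cap P_k$. There are countably many types.

Take finitely many conditions of the same type, with index sets $a_i$ and $K_i$. Their data agree on common indices, so we can form their union. Let $Z\subseteq\bigcup_ia_i$ be non-centered and without a conflict, and let $k\in\bigcup_iK_i$. It suffices to find $p\in Z$ such that none of the conditions promises $(p,k)$. We can then create the missing conflicts one at a time and obtain a common extension.

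Suppose there is no such $p$. For each $i$ with $k\in K_i$, let $Z_i$ be the subset of $a_i$ having the same set of names as $Z$. Since the types agree, $Z_i\subseteq P_k$. Like $Z$, the set $Z_i$ has no conflict, so it is centered. The value $g_k(Z_i)$ does not depend on $i$, so the union of these $Z_i$ is centered. But this union includes $Z$, a contradiction. The claim is proved.

Since $\theta<\mathfrak p$, some filter meets the $\theta$ dense sets described above. It gives a frame, slaloms $S_p$ with the required conflicts, and functions $c_k$ solving $\{S_p:p\in P_k\}$. Local solvability follows because $\mu>\omega_1$. $\square$

*Proof of Theorem 2.* Take the slaloms $S_p$ from Lemma 7. By Lemma 6 they have a solution $c$. For each $p$ choose $m_p$ with $c(n)\in S_p(n)$ for all $n\ge m_p$. Partition $P$ into countably many classes according to the pair $(m_p,\ S_p\restriction m_p)$. If $Z$ is a finite subset of one class, then $\bigcap_{p\in Z}S_p(n)\ne\emptyset$ for every $n$. So $Z$ is centered. $\square$

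*Proof of Theorem 1.* Let $\theta=\mathfrak m$ be singular of cofinality $>\omega_1$, and suppose it has the covering property. Take a c.c.c. partial order with $\theta$ dense sets that no filter meets. Passing to an elementary substructure, we may assume that the order has size $\le\theta$. By Fact 2 and Theorem 2 it is $\sigma$-centered. Since $\theta<\mathfrak p$, some filter meets all the dense sets, a contradiction.

For the second assertion we use two theorems of Shelah [S, Chapter II, 5.4 and 2.3]; see also [E]. Let $\chi$ and $\chi'$ range over singular cardinals of cofinality $\omega_1$.

(a) If $\omega_1\le\lambda<\nu$, then $cov(\nu,\lambda^+,\omega_2,\omega_1)\le\nu+\sup\{pp(\chi):\lambda<\chi\le\nu\}$.

(b) If $\chi<\chi'\le pp(\chi)$, then $pp(\chi')\le pp(\chi)$.

Suppose that $\omega_1\le\lambda<\theta$ and that $pp(\chi)<\theta$ whenever $\lambda<\chi<\theta$. Fix $\nu$ with $\lambda<\nu<\theta$. If no $\chi\in(\lambda,\nu]$ has $pp(\chi)\ge\nu$, then the supremum in (a) is at most $\nu$. Otherwise let $\chi$ be the least such cardinal. By (b), the supremum equals $pp(\chi)$, which is less than $\theta$. In both cases $cov(\nu,\lambda^+,\omega_2,\omega_1)<\theta$. So $\theta$ has the covering property, which we have just excluded. $\square$

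*Proof of the corollary.* By Fact 3, a singular $\mathfrak m$ has cofinality at least $\omega_1$.

(1) If $\omega_1<cof(\mathfrak m)<\mathfrak m$, then Theorem 1 gives at least $\omega_2$ singular $\chi<\mathfrak m$ with $pp(\chi)\ge\mathfrak m$. So the Weak Hypothesis fails.

If $0^\#$ does not exist, then by Jensen's covering theorem [DJ] every subset of $\nu$ of size $\omega_1$ is included in a constructible subset of $\nu$ of size $\omega_1$. There are at most $\nu^+$ of these. So every singular cardinal has the covering property, and Theorem 1 applies.

(2) In a c.c.c. extension of a model of GCH, the same covering argument works with the ground model in place of $L$. The converse is Fact 4.

(3) By Shelah's bound [AM, §7], if $\alpha<\aleph_\alpha$ is a limit ordinal, then
$$cof([\aleph_\alpha]^{|\alpha|},\subseteq)<\aleph_{|\alpha|^{+4}}.$$
This applies to all sufficiently large limit ordinals $\alpha<\delta$. Since $\delta$ is a limit cardinal, $|\alpha|^{+4}<\delta$. Hence $(*)$ holds for $\theta=\aleph_\delta$ and $\lambda=\delta$, and Theorem 1 applies. $\square$

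**Remark 1.** Theorem 2 assumes only $\theta\le\mathfrak m_{pc}$. So Theorem 1 also holds with $\mathfrak m$ replaced by $\mathfrak m_{pc}$, or by the least Baire number of an order with property K. Both classes are closed under elementary substructures and finite support powers. This gives the analogue of Fact 2, and the rest of the proof is unchanged.

**Remark 2.** Theorem 2 is false for cofinality $\omega_1$. In Kunen's model over a ground model of GCH, $\theta=\mathfrak m$ has the covering property, and some c.c.c. order of size $\theta$ is not $\sigma$-centered although all its smaller subsets are. Our proof uses $\mu>\omega_1$ each time that $\omega_1$ slaloms are solved by a single $c_l$.

**Remark 3.** Theorem 1 does not refute $\omega_1<cof(\mathfrak m)<\mathfrak m$ outright, since Gitik [G] obtained failures of the Weak Hypothesis from large cardinals. The argument gives nothing at a cardinal without the covering property. It does show that no forcing construction starting from the consistency of ZFC alone can produce a singular $\mathfrak m$ of cofinality greater than $\omega_1$.
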